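\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Coloring $\Z^n$ with Polylogarithmically Many Colors,\\ and the Dimension Growth of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dranishnikov and Sapir \cite{DS11} studied the least number $\chi_\lambda(\Z^n)$ of colors in a coloring of $\Z^n$ in which monochromatic paths with steps of $\ell_1$-length at most $\lambda$ have bounded diameter. This number is at most $n+1$, with equality for $\lambda\ge n$. They asked whether it grows like a power of $n$ for some fixed $\lambda$. In this paper we give a negative answer, by showing that $\chi_\lambda(\Z^n)=\tilde O(\lambda^2\log^2 n)$.

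The bound is a special case of a theorem on arbitrary graphs of bounded degree. Ozawa \cite{Oza12} proved that subexponential dimension growth implies property A. We prove a strong converse for graphs of positive Hilbert compression: for them, property A implies {\em polynomial} dimension growth. Our proof uses clustering by exponential shifts, in which the shifts vary from vertex to vertex.

As applications, we show that all iterated wreath products of free abelian groups of finite rank, and all free solvable groups of finite rank, have polynomial dimension growth, and that Thompson's group $F$ has property A if and only if its dimension growth is at most $\lambda^{3+o(1)}$.
\end{abstract}

\section{Introduction}

\subsection{Setting, Definitions}

Throughout, $G=(V,E)$ is a connected, typically infinite, graph whose degrees are at most $\Delta$, for some $\Delta\ge 3$. We write $d(x,y)$ for the distance in $G$, and $B(x,r)$ for the closed ball of radius $r$ around $x$. Thus $|B(x,r)|\le\Delta^{r+1}$. A finitely generated group is identified with one of its Cayley graphs. In particular, $\Z^n$ carries the $\ell_1$ metric.

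For an integer $\lambda\ge1$, a {\em $\lambda$-path} is a sequence of vertices in which consecutive ones are at distance at most $\lambda$. The {\em $\lambda$-components} of a set $U\subseteq V$ are the classes of the relation ``joined by a $\lambda$-path in $U$''. A collection of sets is {\em bounded} if their diameters, measured in $G$, have a common finite upper bound. Denote by $\chi_\lambda(G)$ the least number of colors in a coloring of $V$ in which the $\lambda$-components of the color classes form a bounded collection. The number $\chi_\lambda(G)-1$ is the {\em $\lambda$-dimension} of $G$, and its supremum over $\lambda$ is Gromov's asymptotic dimension \cite{Gro93}. The function $\lambda\mapsto\chi_\lambda(G)$ is the {\em dimension growth} of $G$ \cite{Dra06,DS11}. Greedy coloring shows that it is at most exponential.

The graph $G$ has {\em property A} \cite{Yu00} if for every $\lambda$ and every $\eta>0$ there are an integer $s$ and probability measures $\{\mu_x\}_{x\in V}$ on $V$ such that
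\begin{equation}\label{eq:A}
\mu_x \mbox{ is supported on } B(x,s),\qquad\mbox{and}\qquad \|\mu_x-\mu_y\|_1\le\eta\ \mbox{ whenever } d(x,y)\le\lambda~.
\end{equation}
(This form of the definition is from \cite{HR00}.) Amenable groups have property A, as one can take uniform measures on translates of a F{\o}lner set. The {\em Hilbert compression} $\alpha^*(G)$ \cite{GK04} is the supremum of those $\alpha\in[0,1]$ for which some Lipschitz map $f$ from $V$ to a Hilbert space satisfies $\|f(x)-f(y)\|\ge c\cdot d(x,y)^\alpha-C$, for constants $c,C>0$ and all $x,y$.

\subsection{Prior Work and Our Results}

The most basic example is the lattice $\Z^n$. It is bipartite, so $\chi_1(\Z^n)=2$. A coloring by shifted cubes gives $\chi_\lambda(\Z^n)\le n+1$ for all $\lambda$. In the other direction, the Hex theorem \cite{Gal79}, applied to a sublattice of rank $\min\{\lambda,n\}$, gives
\begin{equation}\label{eq:hex}
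\chi_\lambda(\Z^n)\ge\min\{\lambda,n\}+1~.
\end{equation}
This leaves a wide gap in the range $2\le\lambda\ll n$, which is the relevant range for group theory. Indeed, Thompson's group $F$, and certain solvable groups, contain copies of $\Z^n$ whose generators have length $O(\log n)$.

Dranishnikov and Sapir \cite{DS11} asked whether there are constants $\lambda$ and $c>0$ for which $\chi_\lambda(\Z^n)=\Omega(n^c)$.\footnote{All references to \cite{DS11} are to the corrected version of that paper.} A positive answer would imply that these groups have exponential dimension growth. There was some evidence for it. It is shown in \cite{DS11} that $F$ and some solvable groups do need exponentially many colors, once a suitable restriction is placed on the diameter of the components. Moreover, by a theorem of Panov and Moore (see \cite{DS11}), the direct sum $\Z^\infty$ has infinite $2$-dimension. To our knowledge, no upper bound of the form $o(n)$ was known, even for $\lambda=2$.

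We answer the question in the negative. For all $n\ge2$ and $\lambda\ge1$ we show that\footnote{We write $\tilde O(t)$ for a quantity bounded by $t$ times a fixed power of $\log t$, up to a constant. A subscript, as in $O_\alpha(\cdot)$, indicates that the hidden constant may depend on $\alpha$.}
\[
\chi_\lambda(\Z^n)=\tilde O(\lambda^2\log^2n)~.
\]
See Corollary \ref{cor:lattice}. For fixed $\lambda$, this improves the bound $n+1$ to a polylogarithmic one. For $\log n\le\lambda\le n$ it shows, together with \eqref{eq:hex}, that $\chi_\lambda(\Z^n)=\lambda^{\Theta(1)}$.

\subsection{Dimension Growth and Property A}

Dranishnikov \cite{Dra06} proved that groups of polynomial dimension growth have property A, and Ozawa \cite{Oza12} extended this to metric spaces of subexponential dimension growth. As far as we know, the converse is open. Polynomial upper bounds were known for particular groups of infinite asymptotic dimension, such as $\Z\wr\Z$ \cite{Dra06} and the other finitely generated solvable subgroups of $F$ \cite{DS11}. The arguments use a number of colors that is linear in the rank of the relevant lattice. Hence they give only exponential bounds for a group such as $\Z\wr(\Z\wr\Z)$.

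We prove that every bounded-degree graph $G$ with property A and $\alpha^*=\alpha^*(G)>0$ satisfies
\[
\chi_\lambda(G)\le\lambda^{3/(2\alpha^*)+o(1)}~.
\]
Nothing is assumed about the size of the radius $s$ in \eqref{eq:A}. So for graphs of positive compression, property A, subexponential dimension growth and polynomial dimension growth are all equivalent (Corollary \ref{cor:converse}). This covers $\Z\wr(\Z\wr\Z)$, all further iterated wreath products of $\Z$, and all groups of compression larger than $1/2$.

We do not settle the converse of Ozawa's theorem for graphs of compression zero. We also do not determine whether $\chi_2(\Z^n)$ tends to infinity with $n$.

\subsection{Technical Overview}

Our starting point is the spanner construction of Elkin and Neiman \cite{EN17}, which builds on \cite{LS93,MPX13,MPVX15}. In that construction every competitor draws a shift from an exponential distribution, and each vertex follows the competitors whose shifted value is largest or nearly largest. The analysis rests on the fact that, by memorylessness, the probability of a near tie is bounded independently of the number of competitors (Lemma \ref{lem:tie} below).

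Such a competition gives a coloring in a standard way. One runs it for $k$ independent rounds, and colors a vertex $x$ by a round in which the whole ball $B(x,\lambda)$ has the same winner. The Local Lemma guarantees such a round for all $x$ when $k$ is logarithmic in the volume of a cluster \cite{KL07,BY25}. In $\Z^n$ this costs $k=\Omega(n)$. The source of the loss is that each competitor has a single shift, so near ties at distant vertices are strongly correlated.

We let the shift depend on the vertex. The competitors are the members of a given family of $N$ partitions, where $N$ may be enormous. The shift of a partition at $x$ is $|Z(x)|^2/2$, where $Z$ is a Gaussian field with values in $\R^2$, built from an embedding of $G$ into Hilbert space. At any single vertex the shifts are independent exponentials, so near ties are rare. The field is nearly constant on each ball of radius $\lambda$, so a clear winner at the center wins the entire ball. On the other hand, the field decorrelates at a distance that is polynomial in $\lambda$, $\log\Delta$ and $\log N$, however large the clusters are.

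With few rounds, some vertices will still fail in too many of them. We show that these vertices do not percolate, and so they can be put in bounded clusters of their own. To this end, we extract from any long path a sequence of vertices whose mutual distances grow with the logarithm of the difference of their indices. This growth is fast enough to make the correlations summable. It is also slow enough to keep the number of such sequences exponential in their length.

The outcome is a family whose size is polylogarithmic in $N$. We then repeat the process, in the spirit of Linial's color reduction \cite{Lin92}, until the dependence on the initial $N$ disappears. This is why property A is needed only qualitatively.

\subsection{Related Work}

The combination of random partitions with the Local Lemma was used for graphs of polynomial growth by Krauthgamer and Lee \cite{KL07}, and by Bernshteyn and Yu \cite{BY25}. The link between property A and random partitions is known, see Elek \cite{Ele21}. The rounding in Lemma \ref{lem:start} is the one of Kleinberg and Tardos \cite{KT02}, in its formulation by exponential clocks \cite{BNS13}. Labeling points of a Hilbert space by Gaussian variables is a standard method in similarity hashing \cite{Cha02}. The plan of showing that bad vertices form small components, by counting well-separated witnesses, goes back to Beck \cite{Bec91}.

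A Borel version of dimension growth was recently developed by Greb\'{\i}k, Marks, Rozho\v{n} and Shinko \cite{GMRS26}. They state conjectures that relate Borel amenability to subexponential Borel dimension growth. Our colorings are obtained by compactness, and we make no claim in the Borel setting.

\subsection{Organization}

Section \ref{sec:families} introduces padded families of partitions, and derives one from property A. Section \ref{sec:shrink} shows how to shrink such a family, and proves the main theorem. The consequences for lattices and groups appear in Section \ref{sec:appl}.

\section{Padded Families of Partitions}\label{sec:families}

Fix $G$ and $\lambda$. Write $B_x=B(x,\lambda)$ and $b=\Delta^{\lambda+1}$, so that $|B_x|\le b$. For a partition $\cP$ of $V$, let $\cP(x)$ be the cluster containing $x$. We say that $\cP$ {\em cuts} $B_x$ if $B_x\not\subseteq\cP(x)$. An {\em $(N,\eps)$-family} is a sequence of $N$ bounded partitions of $V$, such that every ball $B_x$ is cut by at most $\eps N$ of them.

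\begin{claim}\label{claim:color}
If there is an $(N,\eps)$-family with $\eps<1$, then $\chi_\lambda(G)\le N$.
\end{claim}
\begin{proof}
Color $x$ by the index of a partition that does not cut $B_x$. A $\lambda$-path of color $a$ stays inside one cluster of the $a$-th partition.
\end{proof}

We use two probabilistic tools. The first is Lemma 1 of \cite{EN17}, which is attributed there to \cite{MPVX15}. We state it as an upper bound, and for a window of arbitrary width.

\begin{lemma}[\cite{MPVX15,EN17}]\label{lem:tie}
Let $r_1,\ldots,r_N$ be independent exponential variables of rate $\beta$, let $d_1,\ldots,d_N\in\R$, and let $\delta>0$. For $1\le t\le N$, the probability that at least $t$ of the values $r_a-d_a$ are within $\delta$ of their maximum is at most $(1-e^{-\beta\delta})^{t-1}$.
\end{lemma}
\begin{proof}
Condition on the indices of the $t-1$ largest values, and on all the other values. Let $z$ be the largest among the latter. The top $t-1$ values are now independent, and each is conditioned only on exceeding $z$. By memorylessness, each is at most $z+\delta$ with probability at most $1-e^{-\beta\delta}$.
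\end{proof}

The second is the Lov\'asz Local Lemma. The version below follows from the finite one \cite[Corollary 5.1.2]{AS} by compactness of a product of finite sets.

\begin{lemma}[\cite{EL75,AS}]\label{lem:LLL}
Consider countably many random variables with finite ranges, not necessarily independent, and countably many events, each defined by a condition on finitely many of the variables. Suppose that every event has probability at most $p$, and is independent of the $\sigma$-algebra generated by all but $M$ of the events (the event itself being one of these $M$). If $epM\le1$, then some assignment of values to the variables avoids all the events.
\end{lemma}

Property A provides a family, with no control on its size.

\begin{lemma}\label{lem:start}
If $G$ has property A, then it has an $(N,1/10)$-family for some $N\ge2$.
\end{lemma}
\begin{proof}
Take $s$ and $\{\mu_x\}$ as in \eqref{eq:A}, with $\eta=1/(20b)$. Every $u\in V$ draws an independent exponential variable $E_u$ of rate 1. Let $c(x)$ be the vertex $u$ in the support of $\mu_x$ that minimizes $E_u/\mu_x(u)$. The fibers of $c$ form a partition into clusters of diameter at most $2s$.

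Fix $y\in B_x$, and let $p_u$ and $p'_u$ be the minimum and the maximum of $\mu_x(u)$ and $\mu_y(u)$. If $E_u/p_u<E_v/p'_v$ for all $v\ne u$, then $c(x)=c(y)=u$. Hence
\[
\Pr[c(x)=c(y)]\ge\sum_{u:\,p_u>0}\frac{p_u}{p_u+\sum_{v\ne u}p'_v}\ge\frac{\sum_up_u}{\sum_up'_u}\ge\frac{1-\eta/2}{1+\eta/2}\ge1-\eta~.
\]
So $B_x$ is cut with probability at most $1/20$.

Now take $N$ independent copies $c_1,\ldots,c_N$ of $c$. By Hoeffding's inequality, more than $N/10$ of them cut $B_x$ with probability at most $e^{-N/200}$. This event is independent of the corresponding events for all vertices outside $B(x,2s+2\lambda)$. For large $N$, Lemma \ref{lem:LLL} applies to the variables $c_a(x)\in B(x,s)$, and gives the required family.
\end{proof}

\section{Shrinking a Padded Family}\label{sec:shrink}

In this section $G$ has property A, and $f$ is a map from $V$ to a Hilbert space. We assume that for some $0<\alpha\le1$ and $A\ge\lambda^\alpha$,
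\begin{equation}\label{eq:embed}
\|f(x)-f(y)\|\ge d(x,y)^\alpha\ \mbox{ for all } x,y,\qquad \|f(x)-f(y)\|\le A\ \mbox{ whenever } d(x,y)\le\lambda~.
\end{equation}
Set $D=3A^2\lambda\ln\Delta$, and note that $D\ge3$.

Let $\cP_1,\ldots,\cP_N$ be an $(N,\eps)$-family with $N\ge2$, and let $0<\delta\le1/10$. We will build a $(k,\eps+5\delta)$-family, where $k$ is polylogarithmic in $N$. The shifts are governed by the parameters
\[
T=2\ln\frac N\delta~,\quad \theta=\frac{\delta}{4\sqrt T}~,\quad Q=\ln\frac{4e^2Nb}{\delta}~,\quad \kappa=\frac{\theta^2}{24Q}~,\quad \tau=\frac\kappa N~,\quad \ell=\frac{2A^2}{\kappa}~.
\]
Observe that $\tau\le\kappa\le\delta^2/3$. Let $J=\lceil1/\delta\rceil$ and $h=4J\lambda$, and define
\[
g_j=2\lambda+\left\lceil\left(\ell\cdot\ln\frac{4^{j+1}}{\tau}\right)^{1/(2\alpha)}\right\rceil\quad(j\ge0)~,\qquad H=\ln\Delta\cdot\sum_{j\ge0}2^{-j}(g_j+h+j+1)~.
\]
The number of rounds $k$ is the least multiple of $J$ that is at least $4H/\delta^2$.

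\paragraph{Construction.}
Take $s$ and $\{\mu_x\}$ as in \eqref{eq:A}, with $\eta=\kappa$, and let
\[
K(x,y)=e^{-\|f(x)-f(y)\|^2/\ell}\cdot\sum_{u\in V}\sqrt{\mu_x(u)\mu_y(u)}~.
\]
The first factor is a Gaussian kernel and the second is a Gram matrix. Both are positive semidefinite, and hence so is their entrywise product $K$. Also, $K(x,x)=1$.

For every round $i\in[k]$ and every index $a\in[N]$, sample a field $Z_{i,a}:V\to\R^2$. Each of its two coordinates is a centered Gaussian process with covariance $K$, and all these $2Nk$ processes are independent. The {\em shift} of $a$ at $x$ in round $i$ is
\[
r_{i,a}(x)=|Z_{i,a}(x)|^2/2~,
\]
which is an exponential variable of rate 1. The {\em winner} $w_i(x)$ is the index $a$ with the largest shift at $x$, the least such index in case of a tie. The partition $\cQ_i$ places $x$ and $y$ in the same cluster if they have the same winner $a=w_i(x)=w_i(y)$, and $\cP_a(x)=\cP_a(y)$. Note that $\cQ_i$ is bounded, for any function $w_i:V\to[N]$.

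A vertex $x$ is {\em bad} if $B_x$ is cut by more than $(\eps+4\delta)k$ of the partitions $\cQ_1,\ldots,\cQ_k$. We will show that the winners can be chosen so that the bad vertices have bounded $h$-components, and then modify the partitions near these components.

\begin{claim}\label{claim:kernel}
The kernel $K$ is nonnegative, and has the following properties.
\begin{enumerate}
\item If $y\in B_x$, then $K(x,y)\ge1-\kappa$.
\item If $d(x,x')>g_j$, $y\in B_x$ and $y'\in B_{x'}$, then $K(y,y')\le\tau\cdot4^{-j-1}$.
\item If $d(x,y)>2s$, then $K(x,y)=0$.
\end{enumerate}
\end{claim}
\begin{proof}
For $y\in B_x$, the first factor of $K$ is at least $1-A^2/\ell=1-\kappa/2$. The second is at least $\sum_u\min\{\mu_x(u),\mu_y(u)\}\ge1-\kappa/2$. This proves the first item. In the second item we have $\|f(y)-f(y')\|^2\ge(g_j-2\lambda)^{2\alpha}\ge\ell\ln(4^{j+1}/\tau)$, and the second factor is at most 1. In the third item, $\mu_x$ and $\mu_y$ have disjoint supports.
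\end{proof}

We distinguish two ways in which a round may fail at a vertex. Round $i$ is {\em unlucky} at $x$ if at least one of the following holds.
\begin{itemize}
\item[(a)] The partition $\cP_{w_i(x)}$ cuts $B_x$.
\item[(b)] The two largest shifts at $x$ differ by at most $\delta$.
\item[(c)] Some shift at $x$ exceeds $T$.
\end{itemize}
This depends only on the values of the fields at $x$ itself. Round $i$ is {\em rough} at $x$ if $|Z_{i,a}(y)-Z_{i,a}(x)|>\theta$ for some $a\in[N]$ and $y\in B_x$.

\begin{claim}\label{claim:stable}
If round $i$ is neither unlucky nor rough at $x$, then $\cQ_i$ does not cut $B_x$.
\end{claim}
\begin{proof}
Since (c) fails, $|Z_{i,a}(x)|\le\sqrt{2T}$ for all $a$. So for every $y\in B_x$,
\[
|r_{i,a}(y)-r_{i,a}(x)|\le\sqrt{2T}\cdot\theta+\theta^2/2<\delta/2~.
\]
Since (b) fails, it follows that $w_i(y)=w_i(x)$. Since (a) fails, $x$ and $y$ are in the same cluster of $\cP_{w_i(x)}$.
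\end{proof}

\subsection{Bad Vertices Do Not Percolate}

Call a sequence of vertices $x_1,\ldots,x_m$ {\em spread} if
\[
d(x_t,x_{t'})>g_j\qquad\mbox{whenever } j\ge0 \mbox{ and } |t-t'|\ge2^j~.
\]
For such a sequence, let $K_{t,t'}$ be the maximum of $K$ on $B_{x_t}\times B_{x_{t'}}$. For each $t$ and $j$, at most $2^{j+1}$ indices $t'$ satisfy $2^j\le|t-t'|<2^{j+1}$. Thus Claim \ref{claim:kernel} gives, for every $t$,
\begin{equation}\label{eq:rowsum}
\sum_{t'\ne t}K_{t,t'}\le\sum_{j\ge0}2^{j+1}\cdot\tau\cdot4^{-j-1}=\tau~.
\end{equation}
It is important that this bound does not depend on $m$.

\begin{lemma}\label{lem:spread}
For every spread sequence $x_1,\ldots,x_m$, the probability that all its vertices are bad is at most $2e^{-\delta^2km}$.
\end{lemma}
\begin{proof}
Call a pair $(i,t)\in[k]\times[m]$ unlucky (respectively, rough) if round $i$ is unlucky (respectively, rough) at $x_t$. Suppose that all the $x_t$ are bad. By Claim \ref{claim:stable}, either at least $(\eps+3\delta)km$ pairs are unlucky, or at least $\delta km$ pairs are rough. We bound the probability of each alternative by $e^{-\delta^2km}$.

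{\em Unlucky pairs.} The values $Z_{i,a}(x_t)$ form $2Nk$ independent centered Gaussian vectors in $\R^m$, each with covariance matrix $\Sigma=(K(x_t,x_{t'}))_{t,t'}$. This matrix has unit diagonal, so by \eqref{eq:rowsum} its eigenvalues lie in $[1-\tau,1+\tau]$. At any $z\in\R^m$, the ratio between the Gaussian densities with covariances $\Sigma$ and $(1+\tau)I$ is
\[
\frac{(1+\tau)^{m/2}}{\sqrt{\det\Sigma}}\cdot\exp\left(-\frac12\, z^{\top}\Big(\Sigma^{-1}-\frac{I}{1+\tau}\Big)z\right)\le\left(\frac{1+\tau}{1-\tau}\right)^{m/2}\le e^{3\tau m/2}~.
\]
Consider the reference experiment in which all the $2Nkm$ coordinates are independent centered Gaussians of variance $1+\tau$. The true probability of any event that depends on these coordinates is at most $e^{3\tau Nkm}=e^{3\kappa km}\le e^{\delta^2km}$ times its reference probability.

In the reference experiment, all the shifts $r_{i,a}(x_t)$ are independent exponentials of rate $\beta=1/(1+\tau)\in[1/2,1]$. Fix a pair $(i,t)$. Its winner is uniform in $[N]$, so (a) has probability at most $\eps$. By Lemma \ref{lem:tie}, (b) has probability at most $1-e^{-\beta\delta}\le\delta$. Finally, (c) has probability at most $Ne^{-T/2}=\delta$. So the $km$ pairs are unlucky independently, each with probability at most $\eps+2\delta$. By Hoeffding's inequality, the first alternative has reference probability at most $e^{-2\delta^2km}$. Its true probability is therefore at most $e^{-\delta^2km}$.

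{\em Rough pairs.} If $(i,t)$ is rough, then there are an index $a$, a vertex $y\in B_{x_t}$, a coordinate of $\R^2$ and a sign, such that this signed coordinate of $Z_{i,a}(y)-Z_{i,a}(x_t)$ exceeds $\theta/\sqrt2$. Let $q=\lceil\delta km\rceil$. The number of ways to select $q$ distinct pairs, together with such data for each of them, is at most
\[
\binom{km}{q}(4Nb)^q\le(4eNb/\delta)^q=e^{(Q-1)q}~.
\]
Fix one selection, and let $W_1,\ldots,W_q$ be the corresponding signed increments. They are centered and jointly Gaussian. By Claim \ref{claim:kernel}, each has variance at most $2\kappa$. Increments from different rounds are independent. The covariance of the increments of two distinct pairs $(i,t)$ and $(i,t')$ is at most $4K_{t,t'}$ in absolute value. So by \eqref{eq:rowsum}, the sum $W=W_1+\cdots+W_q$ has variance at most $q(2\kappa+4\tau)\le6\kappa q$, and
\[
\Pr\left[W>q\theta/\sqrt2\right]\le\exp\left(-\frac{q\theta^2}{24\kappa}\right)=e^{-Qq}~.
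\]
Summing over the selections, the second alternative has probability at most $e^{-q}\le e^{-\delta^2km}$.
\end{proof}

Next we show that every long path contains a spread sequence that belongs to a small collection. For an integer $t\ge1$, let $\nu(t)$ be the largest $j$ such that $2^j$ divides $t$, and let $I_t=\{t-2^{\nu(t)}+1,\ldots,t\}$. A {\em trace} is a spread sequence $x_1,\ldots,x_m$ in which, for every $t<m$, the vertex $x_{t+1}$ is within distance $g_{\nu(t)}+h$ of the set $\{x_u:u\in I_t\}$. Every trace of length $m$ lies in $B(x_1,\rho_m)$, where
\[
\rho_m=\sum_{t=1}^{m-1}\left(g_{\nu(t)}+h\right)~.
\]

\begin{lemma}\label{lem:trace}
For every $m\ge1$ the following hold.
\begin{enumerate}
\item At most $e^{mH}$ traces of length $m$ start at any given vertex, and $\Delta^{\rho_m}\le e^{mH}$.
\item If $p_0,\ldots,p_L$ is an $h$-path with $d(p_0,p_L)>\rho_m$, then some trace of length $m$ consists of vertices of this path.
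\end{enumerate}
\end{lemma}
\begin{proof}
Given $x_1,\ldots,x_t$ with $\nu(t)=j$, there are at most $2^j\Delta^{g_j+h+1}\le\Delta^{g_j+h+j+1}$ choices for $x_{t+1}$. At most $m/2^j$ indices $t<m$ have $\nu(t)=j$. Both bounds in the first item now follow from the definition of $H$.

For the second item, let $x_1=p_0$. Suppose that $t<m$, and that $x_1,\ldots,x_t$ were chosen at increasing positions of the path. Let $e$ be the {\em last} position such that $p_e$ is within distance $g_{\nu(t)}$ of $\{x_u:u\in I_t\}$. Then $e$ is at least the position of $x_t$. Also, $d(p_0,p_e)\le\rho_t+g_{\nu(t)}\le\rho_m$, so $e<L$. Set $x_{t+1}=p_{e+1}$. This vertex is within distance $g_{\nu(t)}+h$ of $\{x_u:u\in I_t\}$, as required. All subsequent vertices are also chosen at positions after $e$, and therefore
\begin{equation}\label{eq:lastexit}
d(x_u,x_{u'})>g_{\nu(t)}\qquad\mbox{for all } u\in I_t \mbox{ and } u'>t~.
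\end{equation}

It remains to check that the sequence is spread. Let $u'-u\ge2^j$, and let $t$ be the least multiple of $2^j$ with $t\ge u$. Then $t\le u+2^j-1<u'$ and $\nu(t)\ge j$, so $u\in I_t$. By \eqref{eq:lastexit}, $d(x_u,x_{u'})>g_{\nu(t)}\ge g_j$.
\end{proof}

\begin{lemma}\label{lem:perc}
There are functions $w_1,\ldots,w_k:V\to[N]$ for which the $h$-components of the set of bad vertices form a bounded collection.
\end{lemma}
\begin{proof}
For a vertex $x$, let $\cE_x$ be the event that some trace of length $m$ starts at $x$ and consists of bad vertices. Since $\delta^2k\ge4H$, Lemmas \ref{lem:spread} and \ref{lem:trace} give
\[
\Pr[\cE_x]\le e^{mH}\cdot2e^{-\delta^2km}\le2e^{-3mH}~.
\]
The event $\cE_x$ is a condition on the winners in $B(x,\rho_m+\lambda)$. The restrictions of the fields to two sets at distance more than $2s$ are uncorrelated, by Claim \ref{claim:kernel}. Being jointly Gaussian, they are independent. Hence $\cE_x$ is independent of the $\sigma$-algebra generated by the events $\cE_{x'}$ with $d(x,x')>2(\rho_m+\lambda+s)$. The number of remaining events is at most
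\[
\Delta^{2(\rho_m+\lambda+s)+1}\le e^{2mH}\cdot\Delta^{2\lambda+2s+1}~.
\]
Neither $s$ nor $H$ depends on $m$. So for large enough $m$, Lemma \ref{lem:LLL} applies to the variables $w_i(y)$, and provides winners for which no $\cE_x$ occurs. By the second item of Lemma \ref{lem:trace}, every $h$-component of bad vertices then has diameter at most $\rho_m$.
\end{proof}

\subsection{Repairing the Partitions}

We now surround each component of bad vertices by a new cluster. The radius of this cluster varies with the round, so that no ball meets its boundary too often.

\begin{lemma}\label{lem:shrink}
If there is an $(N,\eps)$-family with $N\ge2$, and $0<\delta\le1/10$, then there is a $(k,\eps+5\delta)$-family with $k\ge2$ and
\[
k=O_\alpha\left(\frac{\ln\Delta}{\delta^2}\cdot\left(\frac{D\cdot\ln^3(ND/\delta)}{\delta^2}\right)^{1/(2\alpha)}\right)~.
\]
\end{lemma}
\begin{proof}
Fix winners as in Lemma \ref{lem:perc}, and let $U$ be the set of bad vertices. For a round $i$, let $j=j(i)\in[J]$ be congruent to $i$ modulo $J$. For each $h$-component $C$ of $U$, form the new cluster $\{y:d(y,C)\le(2j-1)\lambda\}$. Distinct components are at distance more than $h=4J\lambda$, so these clusters are disjoint. Let $\cQ'_i$ consist of the new clusters, together with what is left of the clusters of $\cQ_i$ outside them. This is a bounded partition.

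Consider a vertex $x$. If $d(x,U)\le(2j-2)\lambda$, then $B_x$ lies inside a new cluster. In particular, the ball of a bad vertex is cut by none of the $\cQ'_i$. If $d(x,U)>2j\lambda$, then $B_x$ misses all the new clusters, and $\cQ'_i$ cuts it only if $\cQ_i$ does. The remaining case, $(2j-2)\lambda<d(x,U)\le2j\lambda$, occurs for at most one value of $j$, and thus for at most $k/J\le\delta k$ rounds. So the ball of a vertex that is not bad is cut by at most $(\eps+4\delta)k+\delta k$ of the $\cQ'_i$.

Finally we estimate $k$. Let $\Lambda=\ln(ND/\delta)$ and $R=(D\Lambda^3/\delta^2)^{1/(2\alpha)}$. We have $T\le2\Lambda$ and $Q=O(\Lambda\lambda\ln\Delta)$, so
\[
1/\kappa=384\cdot TQ/\delta^2=O(\Lambda^2\lambda\ln\Delta/\delta^2)~.
\]
Hence $\ell=O(D\Lambda^2/\delta^2)$. As $\lambda\ln\Delta\le D$, also $\ln(1/\tau)=O(\Lambda)$. The assumptions $A\ge\lambda^\alpha$ and $\alpha\le1$ give $\lambda/\delta\le R$. It follows that $g_j+h=O_\alpha((j+1)^{1/(2\alpha)}R)$ for all $j\ge0$. Therefore $H=O_\alpha(R\ln\Delta)$, and $J\le k\le4H/\delta^2+J=O_\alpha(R\ln\Delta/\delta^2)$.
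\end{proof}

\subsection{Main Theorem}

Iterating Lemma \ref{lem:shrink} removes the dependence on the initial family.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph with property A and degrees at most $\Delta$, where $\Delta\ge3$. Let $\lambda\ge1$ be an integer, and suppose that $G$ has a map to a Hilbert space that satisfies \eqref{eq:embed}, with $0<\alpha\le1$ and $A\ge\lambda^\alpha$. Then, for $D=3A^2\lambda\ln\Delta$,
\[
\chi_\lambda(G)=O_\alpha\left(\ln\Delta\cdot\left(D\ln^3D\right)^{1/(2\alpha)}\right)~.
\]
\end{theorem}
\begin{proof}
Let $c\ge100$ be a constant depending only on $\alpha$, to be fixed below. Suppose that we have an $(N,\eps)$-family with $N\ge D^c$, and apply Lemma \ref{lem:shrink} with $\delta=1/\ln N$. Since $\ln(ND/\delta)\le3\ln N$ and $\ln\Delta\le D$, we obtain a $(k,\eps+5/\ln N)$-family with
\[
k=O_\alpha\left(D^{1+1/(2\alpha)}\cdot(\ln N)^{2+5/(2\alpha)}\right)~.
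\]
We have $D\le N^{1/c}$ and $N\ge3^c$, so for large enough $c$ this gives $k\le\sqrt N$.

Start with the $(N,1/10)$-family of Lemma \ref{lem:start}, and repeat this step as long as the size of the family is at least $D^c$. Each step at least halves $\ln N$, and every step is applied with $\ln N\ge c$. Hence the parameter $\eps$ increases in total by at most $(5/c)(1+1/2+1/4+\cdots)\le1/10$. We arrive at an $(N,1/5)$-family with $2\le N<D^c$.

Apply Lemma \ref{lem:shrink} once more, with $\delta=1/10$. Now $\ln(ND/\delta)=O_\alpha(\ln D)$, so we get a $(k,7/10)$-family whose size is as in the statement of the theorem. Claim \ref{claim:color} completes the proof.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Lattices}

The following corollary answers the question of Dranishnikov and Sapir.

\begin{corollary}\label{cor:lattice}
For all $n\ge2$ and $\lambda\ge1$,
\[
\chi_\lambda(\Z^n)=O\left(\lambda^2\cdot\ln^2(2n)\cdot\ln^3\big(3\lambda\ln(2n)\big)\right)~.
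\]
\end{corollary}
\begin{proof}
The graph $\Z^n$ has degree $\Delta=2n$. It has property A, with $\mu_x$ uniform on a large cube centered at $x$. Define $f:\Z^n\to L^2(\R)^n$ by letting the $j$-th coordinate of $f(x)$ be $\mathbf 1_{(-\infty,x_j]}-\mathbf 1_{(-\infty,0]}$. Then $\|f(x)-f(y)\|^2=\|x-y\|_1$, so \eqref{eq:embed} holds with $\alpha=1/2$ and $A=\sqrt\lambda$. Apply Theorem \ref{thm:main}, with $D=3\lambda^2\ln(2n)$.
\end{proof}

\begin{remark}
The bound on the diameter of the monochromatic components depends on $n$ and $\lambda$, as the definition of $\chi_\lambda$ permits. So there is no conflict with the theorem of Panov and Moore on $\Z^\infty$, or with the lower bounds of \cite{DS11} for components of restricted diameter.
\end{remark}

\subsection{Graphs of Positive Compression}

\begin{corollary}\label{cor:converse}
Let $G$ be a connected graph of bounded degree, with $\alpha^*=\alpha^*(G)>0$. The following are equivalent.
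\begin{enumerate}
\item $G$ has property A.
\item $\chi_\lambda(G)\le\lambda^{3/(2\alpha^*)+o(1)}$ as $\lambda\to\infty$.
\item $\chi_\lambda(G)\le e^{o(\lambda)}$ as $\lambda\to\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
Assume the first item, and fix $0<\alpha<\alpha^*$. Let $f_0$ be a Lipschitz map with $\|f_0(x)-f_0(y)\|\ge c\cdot d(x,y)^\alpha-C$. Let $\{e_x\}$ be the standard basis of $\ell^2(V)$, and put $f(x)=M\cdot(f_0(x),e_x)$. If the constant $M$ is large enough, then for all $x\ne y$,
\[
\|f(x)-f(y)\|\ge M\cdot\max\{\sqrt2,\ c\cdot d(x,y)^\alpha-C\}\ge d(x,y)^\alpha~.
\]
The map $f$ is Lipschitz, so \eqref{eq:embed} holds for every $\lambda$, with $A=O(\lambda)$ and $D=O(\lambda^3)$. Theorem \ref{thm:main} gives $\chi_\lambda(G)\le\lambda^{3/(2\alpha)+o(1)}$. Since $\alpha<\alpha^*$ was arbitrary, the second item follows. It clearly implies the third.

Ozawa's theorem \cite{Oza12} states that a metric space has property A if it has bounded covers with Lebesgue number $\lambda$ and multiplicity $e^{o(\lambda)}$. Take a coloring that witnesses $\chi_{2\lambda}(G)$. The $\lambda$-neighborhoods of its monochromatic $2\lambda$-components form a bounded cover. Every ball of radius $\lambda$ lies in one of these sets, and sets of the same color are disjoint. So the third item implies the first.
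\end{proof}

\subsection{Groups}

Dimension growth bounds pass to finitely generated subgroups. Indeed, let $\Gamma'\le\Gamma$, and choose a finite generating set of $\Gamma$ that contains the one of $\Gamma'$. A $\lambda$-path in $\Gamma'$ is then a $\lambda$-path in $\Gamma$. Since balls are finite, a collection of subsets of $\Gamma'$ that is bounded in $\Gamma$ is also bounded in $\Gamma'$. Hence $\chi_\lambda(\Gamma')\le\chi_\lambda(\Gamma)$.

\begin{corollary}\label{cor:wreath}
Every group obtained from the groups $\Z^n$ by finitely many restricted wreath products, with any bracketing, has polynomial dimension growth. So do its finitely generated subgroups. In particular, this holds for $\Z\wr(\Z\wr\Z)$ and for all free solvable groups of finite rank.
\end{corollary}
\begin{proof}
The iterated wreath products are solvable, hence amenable, and so they have property A. Li \cite{Li10} proved that the wreath product of two finitely generated groups of positive Hilbert compression has positive Hilbert compression. So Corollary \ref{cor:converse} applies to them. By the Magnus embedding \cite{Mag39} and induction on the derived length, a free solvable group of rank $n$ is a subgroup of $\Z^n\wr(\Z^n\wr(\cdots\wr\Z^n))$.
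\end{proof}

\begin{corollary}\label{cor:half}
Every finitely generated group $\Gamma$ with $\alpha^*(\Gamma)>1/2$ satisfies $\chi_\lambda(\Gamma)=O(\lambda^3)$.
\end{corollary}
\begin{proof}
Guentner and Kaminker \cite{GK04} proved that such a group is exact, which for finitely generated groups is equivalent to property A. Apply Corollary \ref{cor:converse}.
\end{proof}

\begin{corollary}\label{cor:F}
Thompson's group $F$ has property A if and only if $\chi_\lambda(F)\le\lambda^{3+o(1)}$. If this bound fails, then the dimension growth of $F$ is not subexponential.
\end{corollary}
\begin{proof}
Arzhantseva, Guba and Sapir \cite{AGS06} proved that $\alpha^*(F)=1/2$. Apply Corollary \ref{cor:converse}.
\end{proof}

We do not decide which of these two cases holds for $F$.

\end{document}
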